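\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{Subgroup growth in a family of soluble semi-direct products, and Wieferich primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newenvironment{proof}{\medskip\noindent\textbf{Proof.}\rm}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the degree of subgroup growth, and the abscissa of convergence of the subgroup zeta function, for a family of soluble semi-direct products in terms of orders of matrices modulo squares. We deduce that the rationality problem for degrees of polycyclic groups contains a Diophantine problem. For one explicit polycyclic group, deciding on which side of a given rational number the abscissa lies would settle an open question on Fibonacci--Wieferich primes.
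\end{abstract}

\section{Introduction}

Fix integers $d\geq2$, $\rho\geq1$ and $M\geq1$. Put $R=\Z[1/M]$, $V=R^d$ and $Z=\bigwedge^2V$. The rule
$$(v,w)(v',w')=(v+v',\,w+w'+v\wedge v')$$
makes $N=V\times Z$ a nilpotent group of class~$2$, on which $\SL_d(R)$ acts. For $Q=\Z^\rho$ and a homomorphism $\pi:Q\to\SL_d(R)$, define
$$G_\pi:=N\rtimes_\pi Q.$$
Its Hirsch length is $h:=z+d+\rho$, where $z:=\binom d2$. If $M=1$, then $G_\pi$ is polycyclic and $N$ contains the free class-$2$-nilpotent group of rank~$d$ with finite index. In general, $G_\pi$ is finitely generated whenever $V$ is a finitely generated $\Z Q$-module.

Let $a_n(G)$ be the number of subgroups of index~$n$ in a group~$G$. We study the abscissa of convergence $\alpha(G)$ of $\zeta_G(s)=\sum_na_n(G)n^{-s}$, and the degree
$$\deg(G):=\limsup_{n\to\infty}\frac{\log a_n(G)}{\log n}\leq\alpha(G).$$
Throughout, $m$ denotes a positive integer prime to~$M$, and $\ord(m)$ is the order of the image of $Q$ in $\SL_d(\Z/m)$. We set
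$$\omega(\pi):=\liminf_{m\to\infty}\frac{\log\ord(m^2)}{\log m}$$
and, with $r$ running through the integers $0,\dots,z$,
$$\delta(x):=\max_r\frac{2r(h-r)}{d+2r+x},\qquad \sigma(s):=\max_r\big(2r(h-r)-(d+2r)s\big).$$
Both functions are strictly decreasing on $[0,\infty)$, and $\sigma(\delta(x))=x\,\delta(x)$.

\begin{theorem}\label{main}
For each $\rho$ there is a number $d_0(\rho)$ such that, for all $d\geq d_0(\rho)$, all $M$ and all~$\pi$,
\begin{align}
\deg(G_\pi)&=\delta(\omega(\pi)),\label{deg}\\
\alpha(G_\pi)&=\inf\Big\{s>0:\ \sum_m m^{\sigma(s)}\ord(m^2)^{-s}<\infty\Big\}.\label{alpha}
\end{align}
In particular, $\deg(G_\pi)$ is rational if and only if $\omega(\pi)$ is rational. The same holds for open subgroups if $R$ and $Q$ are replaced by their profinite completions and $\pi$ is any continuous homomorphism.
\end{theorem}

Now let $\rho=1$ and $A=\pi(1)$. We call a prime $p\nmid M$ a {\sl Wieferich prime for~$A$} if $\ord(p^2)=\ord(p)$. The rational number
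$$\theta:=\max_r\frac{2r(h-r)+1}{d+2r+1}$$
satisfies $\delta(1)<\theta<\delta(0)$ for large~$d$.

\begin{corollary}\label{cyclic}
Let $\rho=1$ and $d\geq d_0(1)$.
\begin{enumerate}
\item The degree of $G_\pi$ is $\delta(0)$ if $A$ has finite order, and $\delta(2)$ if $A$ is not semisimple. It lies in $[\delta(1),\delta(0)]$ if $A$ is semisimple.
\item Let $A$ be semisimple of infinite order. If $\deg(G_\pi)>\delta(1)$, or if $\alpha(G_\pi)>\theta$, then there are infinitely many Wieferich primes for~$A$.
\item Let $A$ be semisimple. If $\deg(G_\pi)<\delta(0)$, and in particular if $\alpha(G_\pi)\leq\theta$, then the Wieferich primes for $A$ have density zero among the primes that split completely in the field generated by the eigenvalues of~$A$.
\end{enumerate}
\end{corollary}

For $M=2$ and $A=\diag(2,\dots,2,2^{1-d})$, the group $G_\pi$ is finitely generated and linear, and the primes in question are the classical Wieferich primes, defined by $2^{p-1}\equiv1\bmod p^2$. For $M=1$ and $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)\oplus I_{d-2}$, the group is polycyclic, and the odd primes in question are the Fibonacci--Wieferich primes. To our knowledge, neither the conclusion of~(2) nor that of~(3) is known in either example; see~\cite{Sil} for what the $abc$ conjecture gives. Thus any improvement of either bound in~(1), or any decision of the inequality $\alpha(G_\pi)>\theta$, would solve an open problem in number theory.

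Irrational degrees do occur once the integer~$2$ is replaced by a profinite integer.

\begin{corollary}\label{profinite}
There is an absolute constant $c>0$ with the following property. Let $\rho=1$, $M=2$, $d\geq d_0(1)$ and $0<x\leq c$. Then there is a unit $a\in\prod_{p>2}\Zp$, of infinite order in each factor, such that the profinite group defined by $\diag(a,\dots,a,a^{1-d})$ has degree $\delta(x)$.
\end{corollary}

\bigskip
We recall the background. A finitely generated residually finite group has finite degree if and only if it is virtually soluble of finite rank~\cite{LMS}. For nilpotent groups, $\zeta_G$ is an Euler product~\cite{GSS}, and du~Sautoy and Grunewald proved that $\alpha(G)$ is rational~\cite{duSG}. Sulca extended this to virtually nilpotent groups~\cite{Sul}. Explicit values are known only for special families. One such family consists of the nilpotent semi-direct products whose zeta functions are computed in~\cite{Voll}. Paajanen's formula for their abscissae, recorded there, is a maximum of the same kind as~$\delta$. Free class-$2$-nilpotent groups are treated in~\cite{SVV}.

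Whether these invariants are rational for all finitely generated groups of polynomial subgroup growth is a natural open problem; see~\cite{Sha} and~\cite{LS}. The work closest to ours is that of Shalev~\cite{Sha}, who computed the degrees of certain metabelian groups with the help of Chebotarev's theorem. A link between subgroup counting and a different problem on primes, that of Mersenne primes, was found by du~Sautoy~\cite{duS}.

We do not decide the rationality problem. Theorem~\ref{main} shows that a positive answer for degrees of polycyclic groups would prove that $\omega(\pi)$ is rational for every integer matrix of determinant~$1$, as one may enlarge $d$ by adding an identity block. It also raises questions in higher rank. Let $Q$ be a torsion-free subgroup of finite index in the norm-one units of a number field of degree~$n$, acting on $\mathcal O\oplus\Z^{d-n}$. By the formula for ray class numbers~$h_m$, we then have $2n-\omega(\pi)=\limsup\log h_{m^2}/\log m$. It would be interesting to know this exponent for any field with infinitely many units.

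\bigskip
The corollaries and the theorem are proved in Section~\ref{proofs}. The subgroups of $N$ that dominate the count have image $mV$ in $V$ and meet $Z$ in a lattice containing $m^2Z$. To extend them we must pass to a subgroup of $Q$ that acts trivially modulo~$m^2$. For semisimple actions and suitable $m$, triviality modulo $m$ costs almost nothing (Lemma~\ref{cheap}), so the second power of $m$ decides the answer. The main work is to show that all other subgroups are negligible (Proposition~\ref{local}). We describe subgroups of $N$ by pairs of lattices, as in~\cite{GSS} and~\cite{Voll}.

\section{Proofs}\label{proofs}

For a fixed prime $\ell\nmid M$ we have
\begin{equation}\label{fixed}
\ord(\ell^j)\ll\ell^{\rho j},\qquad\text{and hence}\qquad 0\leq\omega(\pi)\leq2\rho.
\end{equation}

\subsection{Proof of Corollaries~\ref{cyclic} and~\ref{profinite}}

The following lemma is a weak form of a construction going back to Erd\H os~\cite{Erd}; compare~\cite{APR}.

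\begin{lemma}\label{cheap}
Let $\mathcal P$ be a set of primes of positive upper density, and let $\eps>0$. There are infinitely many squarefree $m$, with all prime factors in $\mathcal P$, such that $\operatorname{lcm}_{p\mid m}(p-1)\leq m^\eps$.
\end{lemma}

\begin{proof}
Choose $c>0$ such that $\mathcal P$ has at least $cx/\log x$ elements up to $x$, for arbitrarily large~$x$. Fix $T>4/(c\eps)$, and let $k$ be the least common multiple of the positive integers up to $x/T$. For large $x$ we have $\log k\leq2x/T$.

If $p\leq x$ and $p-1\nmid k$, then $p=j\ell^i+1$ with $j<T$ and $\ell$ prime. By Brun's sieve there are $O_T(x/\log^2x)$ such~$p$. The product $m$ of the remaining primes of $\mathcal P$ up to $x$ satisfies $\log m\geq cx/2$ for large $x$. So $k\leq m^\eps$.
\end{proof}

We turn to Corollary~\ref{cyclic}, writing $\omega=\omega(\pi)$. If $A$ has finite order, then $\omega=0$.

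Suppose that $A$ is not semisimple. Over $\overline{\mathbb Q}$ there are non-zero vectors $v,v'$ with $Av=\lambda v$ and $Av'=\lambda(v'+v)$, and a covector $\xi$ with $\xi(v')=0$ and $\xi(v)\neq0$. After scaling, $v'$ and $\xi$ have algebraic integer entries and $c=\xi(v)$ lies in~$\Z$. Then $\xi((A^k-1)v')=ck\lambda^k$, and $\lambda$ is a unit in the integral closure of~$R$. Hence $m^2$ divides $c\ord(m^2)$. Together with~(\ref{fixed}) this gives $\omega=2$.

Suppose that $A$ is semisimple. Let $\mathcal P$ be the set of large primes that split completely in the field generated by its eigenvalues. This set has positive density, and $A^{p-1}\equiv1\bmod p$ for $p\in\mathcal P$. For $m$ as in Lemma~\ref{cheap} we obtain $\ord(m)\leq m^\eps$, and so $\ord(m^2)\leq m^{1+\eps}$. Thus $\omega\leq1$, which completes~(1). If the Wieferich primes in $\mathcal P$ have positive upper density, we apply the lemma to them instead. Then $\ord(m^2)\leq m^\eps$, so $\omega=0$ and $\deg(G_\pi)=\delta(0)$. This proves~(3).

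For~(2), note that $A$ has infinite order, so for each $p\nmid M$ there is $c_p$ such that $p^{j-c_p}$ divides $\ord(p^j)$ for all $j\geq c_p$. We may take $c_p=1$ if $p$ is odd and not Wieferich. If there are only finitely many Wieferich primes, it follows that $\ord(m^2)\gg m$. Then $\omega=1$ and $\deg(G_\pi)=\delta(1)$. Moreover, the series in~(\ref{alpha}) converges as soon as $\sigma(s)-s<-1$, that is, for $s>\theta$. This proves~(2).

\medskip
For Corollary~\ref{profinite} we use Linnik's theorem. It provides $c\in(0,1)$ and infinitely many primes $p$ such that $p-1$ is divisible by a power of~$2$ exceeding $p^c$. Choose a sequence $p_1<p_2<\cdots$ of such primes, growing so fast that $p_1\cdots p_i=p_i^{1+o(1)}$. Let $q_i$ be the power of~$2$ with $p_i^x/2<q_i\leq p_i^x$, and let $\eta_i\in\Z_{p_i}^\times$ be a root of unity of order~$q_i$. Define $a$ by $a_{p_i}=\eta_i(1+p_i^2)$, and by $a_p=1+p$ at all other odd primes.

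Then $\ord(p_i^2)=q_i$, so $\omega\leq x$. Conversely, write $m=m_1m_2$, where $m_1$ is the product of the distinct $p_i$ dividing~$m$. The odd part of $\ord(m^2)$ is at least $m_2$, and its $2$-part is $\gg_\eps m_1^{x-\eps}$. Hence $\omega=x$, and Theorem~\ref{main} applies.

\subsection{Proof of Theorem~\ref{main}}

Write $G=G_\pi$ and $\omega=\omega(\pi)$, and let $\alpha^*$ be the right hand side of~(\ref{alpha}). The argument below applies verbatim to open subgroups in the profinite case. Subgroups of finite index in $V$ or $Z$ are $R$-submodules of index prime to~$M$.

\begin{lemma}\label{lower}
We have $\deg(G)\geq\delta(\omega)$ and $\alpha(G)\geq\alpha^*$.
\end{lemma}

\begin{proof}
Fix $m$ and $r$, and let $Q_m$ be the kernel of $Q\to\SL_d(\Z/m^2)$. There are at least $m^{2r(z-r)}$ subgroups $C\leq Z$ with $Z/C\cong(\Z/m^2)^r$. Given $C$, there are $m^{2r(d+\rho)}$ pairs $f\in\Hom(mV,Z/C)$, $f'\in\Hom(Q_m,Z/C)$. Consider the map
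$$(mV\times Z)\rtimes Q_m\longrightarrow Z/C,\qquad (v,w)q\longmapsto w-f(v)-f'(q).$$
It is a homomorphism, because $mV\wedge mV\subseteq C$ and $Q_m$ acts trivially on $Z/m^2Z$ and on $mV/m^3V$. Its kernel has index $m^{d+2r}\ord(m^2)$ in $G$, and determines $m$, $C$, $f$ and~$f'$.

So we have found $m^{2r(h-r)}$ subgroups of this index. The first claim follows. Choosing the best $r$ for a given $s>0$, we get $\zeta_G(s)\geq\sum_mm^{\sigma(s)}\ord(m^2)^{-s}$, which gives the second.
\end{proof}

\medskip
For the upper bounds we first reduce to local sums. For $p\nmid M$, put $V_p=\Zp^d$ and $Z_p=\bigwedge^2V_p$. For $Q_1$ of finite index in $Q$, define
$$S_p(Q_1,s):=\sum_{B,C}|V_p:B|^{-s}\,|Z_p:C|^{d+\rho-s}.$$
The sum runs over the sublattices $B\leq V_p$ and $C\leq Z_p$ of finite index such that $B\wedge B\subseteq C$ and $C$ is $Q_1$-stable.

\begin{lemma}\label{reduction}
Let $s>d(\rho+1)+1$, and let $\mathcal S$ be a set of primes not dividing~$M$. Let $H$ run through the subgroups of finite index in $G$ with image $Q_1$ in $Q$ such that all prime factors of $|N:H\cap N|$ lie in~$\mathcal S$. Then
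$$\sum_H|N:H\cap N|^{-s}\leq2^{ds}\,\zeta(s-d(\rho+1))\prod_{p\in\mathcal S}S_p(Q_1,s).$$
\end{lemma}

\begin{proof}
Let $H_0=H\cap N$, let $B$ be the image of $H_0$ in $V$, and let $C=H\cap Z$. Then $2B\wedge B\subseteq C$, the lattice $C$ is $Q_1$-stable, and $|N:H_0|=|V:B||Z:C|$. Given $B$ and $C$, any two choices of $H_0$ differ by an element of $\Hom(B,Z/C)$. So there are at most $|Z:C|^d$ choices.

The normalizer of $H_0$ in $N$ is $B^*\times Z$, where $B^*=\{v\in V:2v\wedge B\subseteq C\}$. Given $H_0$, the group $H$ is determined by lifts modulo $H_0$ of a basis of $Q_1$. These lifts normalize $H_0$, so there are at most $(|B^*:B|\,|Z:C|)^\rho$ choices for~$H$.

Let $j$ be the exponent of $B^*/B$, so that $|B^*:B|\leq j^d$. Pick $v\in B^*$ of order $j$ modulo $B$, and set $B'=B+Rv$. Then $2B'\wedge B'\subseteq C$. Given $B'$ and $j$, there are at most $j^d$ possibilities for $B$, since $B$ is the kernel of a map $B'\to\Z/j$. The sum in the lemma is therefore at most
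$$\sum_jj^{d\rho+d-s}\sum_{B',C}|V:B'|^{-s}|Z:C|^{d+\rho-s}.$$
The inner sum is a product over $p\in\mathcal S$. Its factor at an odd prime is $S_p(Q_1,s)$. At $p=2$ we replace $B'$ by $2B'$, which costs a factor~$2^{ds}$.
\end{proof}

From now on $K$ denotes positive constants that depend only on $d$ and~$\rho$. A sublattice has {\sl cotype} $\mu=(\mu_1\geq\mu_2\geq\cdots)$ if the quotient by it is $\bigoplus_i\Z/p^{\mu_i}$. We write $r_k=\#\{i:\mu_i\geq k\}$.

By Birkhoff's formula (see~\cite{But}), an abelian $p$-group of type $\lambda$ has
$$\prod_{k\geq1}p^{r_{k+1}(\lambda'_k-r_k)}\binom{\lambda'_k-r_{k+1}}{r_k-r_{k+1}}_p$$
subgroups of cotype $\mu\subseteq\lambda$, where $\lambda'$ is the conjugate partition. For groups of rank at most $\max(d,z)$ this number is at most
\begin{equation}\label{birkhoff}
K\,p^{\sum_kr_k(\lambda'_k-r_k)}.
\end{equation}
The same bound, with all $\lambda_k'=n$, holds for sublattices of $\Zp^n$, where $n\in\{d,z\}$.

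The next two lemmas show that stability under a non-scalar matrix is a strong condition on~$C$. Put $\kappa=d-3$, and assume that $d$ is so large that $6\kappa\leq z$.

\begin{lemma}\label{wedge}
Let $A\in\GL_d(\Zp)$ be scalar modulo $p^e$ but not modulo $p^{e+1}$, where $e\geq0$. Then $\bigwedge^2A=\lambda+p^e\Gamma$, with $\lambda\in\Zp$ and $\Gamma\in\operatorname{End}(Z_p)$, and there are $t_1,\dots,t_\kappa\in Z_p$ such that $t_1,\dots,t_\kappa,\Gamma t_1,\dots,\Gamma t_\kappa$ are linearly independent modulo~$p$.
\end{lemma}

\begin{proof}
If $e=0$, take $A'=A$, $\lambda=0$ and $\Gamma=\bigwedge^2A$. If $e\geq1$, write $A=\lambda_0+p^eA'$ with $\lambda_0$ a unit, and take $\lambda=\lambda_0^2$. In this case
$$\Gamma(v\wedge w)\equiv\lambda_0(A'v\wedge w+v\wedge A'w)\pmod p.$$

Work modulo $p$. As $A'$ is not scalar, there is a vector $v$ such that $v$ and $v'=A'v$ are independent. Choose $w_1,\dots,w_\kappa$ independent modulo $\langle v,v',A^{-1}v\rangle$, and put $t_i=v\wedge w_i$. These are independent elements of $v\wedge V_p$. Modulo $v\wedge V_p$, the vector $\Gamma t_i$ equals $\lambda_0v'\wedge w_i$ if $e\geq1$, and $v'\wedge Aw_i$ if $e=0$. The $w_i$, and for $e=0$ also the $Aw_i$, are independent modulo $\langle v,v'\rangle$. The claim follows.
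\end{proof}

\begin{lemma}\label{stable}
Let $\Gamma$ be as in Lemma~\ref{wedge}. Given a cotype $\mu$, let $k_0$ be the number of $k$ with $r_k>z/4$. Among the sublattices of $Z_p$ of cotype $\mu$, the proportion stable under $p^e\Gamma$ is at most
$$K\,p^{-\kappa\sum_{k>e+k_0}r_k}.$$
\end{lemma}

\begin{proof}
Put $n_1=\lfloor z/4\rfloor$ and $n_2=n_1+\kappa$, so that $k_0=\mu_{n_1+1}$. We begin with an estimate for random matrices. Let $Y$ be a Haar-random matrix over $\Zp$ of size $a\times b$ or $b\times a$, where $z\geq b\geq a+n_1$. Let $\eta_1,\dots,\eta_{n_1}$ be independent Haar-random row vectors. For any fixed vectors $\beta_i$ and integers $c_i\geq0$,
\begin{equation}\label{random}
\Pr\big[\eta_iY\equiv\beta_i\bmod p^{c_i}\text{ for all }i\big]\leq K\,p^{-a\sum_ic_i}.
\end{equation}
Indeed, let $p^J$ be the greatest common divisor of the maximal minors of~$Y$. The map $\eta\mapsto\eta Y\bmod p^{c_i}$ has an image of order at least $p^{ac_i-J}$. Exposing the $a$ vectors of length $b$ in $Y$ one at a time, we find that the mean of $p^{n_1J}$ is
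$$\prod_{i=0}^{a-1}\frac{1-p^{-(b-i)}}{1-p^{n_1-(b-i)}}\leq K.$$
This proves~(\ref{random}).

Let $(x_l)$ be a Haar-random basis of $Z_p$, with dual basis $(\xi_i)$. Then $\bigoplus_lp^{\mu_l}\Zp x_l$ is a uniformly random lattice of cotype~$\mu$. From now on let $i\leq n_1<l\leq n_1+n_2$, and put $c_i=\max(0,\mu_i-k_0-e)$. Note that $\sum_ic_i=\sum_{k>e+k_0}r_k$. Stability under $p^e\Gamma$ implies
\begin{equation}\label{second}
\xi_i(\Gamma x_l)\equiv0\pmod{p^{c_i}}.
\end{equation}
Let $c=\max(1,c_1)$. Modulo $p^c$, the two families $(\xi_i)$ and $(x_l)$ are uniformly distributed among all pairs of families that are each linearly independent modulo $p$ and satisfy
\begin{equation}\label{first}
\xi_i(x_l)\equiv0\pmod{p^c},
\end{equation}
because $\GL_z(\Z/p^c)$ is transitive on such pairs. For independent Haar-random $\xi_i$ and $x_l$, these conditions hold with probability at least $K^{-1}p^{-cn_1n_2}$. It therefore suffices to show that independent Haar-random $\xi_i$ and $x_l$ satisfy both~(\ref{second}) and~(\ref{first}) with probability at most $Kp^{-cn_1n_2-\kappa\sum_ic_i}$.

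For fixed $(x_l)$, these congruences say that $(\xi_i)$ lies in a certain subgroup. Hence the probability does not decrease if the $\xi_i$ are restricted to a submodule. The same applies to the~$x_l$.

Write $Z_p=T\oplus\Gamma T\oplus W$, where $T=\langle t_1,\dots,t_\kappa\rangle$. We restrict to
$$x_l=y_l+x_l'\in T\oplus W,\qquad\xi_i=\eta_i+\xi_i'\in(\Gamma T)^*\oplus W^*.$$
Then
$$\xi_i(x_l)=\xi_i'(x_l'),\qquad\xi_i(\Gamma x_l)=\eta_i(\Gamma y_l+\Gamma x_l')+\xi_i'(\Gamma x_l').$$
By~(\ref{random}) with $a=n_2$ and $b=z-2\kappa$, the congruences~(\ref{first}) hold with probability at most $Kp^{-cn_1n_2}$. Now fix all $x_l'$ and $\xi_i'$. The $\Gamma T$-components of the vectors $\Gamma y_l+\Gamma x_l'$ form a Haar-random $\kappa\times n_2$ matrix. By~(\ref{random}) with $a=\kappa$ and $b=n_2$, the congruences~(\ref{second}) hold with probability at most $Kp^{-\kappa\sum_ic_i}$.
\end{proof}

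\medskip
Call $s>0$ {\sl admissible} if $-2\leq\sigma(s)\leq2\rho s$. By~(\ref{fixed}), the series in~(\ref{alpha}) diverges if $\sigma(s)\geq2\rho s$, and it converges if $\sigma(s)<-1$. Also $\sigma(\delta(\omega))=\omega\,\delta(\omega)$. So all $s$ slightly larger than $\alpha^*$, and all $s$ slightly larger than $\delta(\omega)$, are admissible.

Put $u=h-s$ and
$$g(y):=\max_{r\in\Z,\ r\geq0}\ r(u-y-r)\qquad(y\geq0).$$
For $u\leq z$ we have $\sigma(s)=2g(0)-ds$, and $g(0)=u^2/4+O(1)$ if also $u\geq0$. Evaluate the decreasing function $\sigma$ at $s=h-(1\pm\eps)d^{3/2}$. This shows that, as $d\to\infty$ with $\rho$ fixed, uniformly for admissible $s$,
\begin{equation}\label{sizes}
s\sim d^2/2,\qquad u\sim d^{3/2},\qquad g(0)\sim d^3/4.
\end{equation}
The function $g$ is convex and non-increasing, and it vanishes for $y\geq u$. Hence
$$g(y)\leq g(0)\big(1-\min(1,y/u)\big).$$
Put $i_0=\lceil d/10\rceil$. By~(\ref{sizes}) we can choose $d_0(\rho)$ so that, for $d\geq d_0(\rho)$ and admissible $s$, we have $6\kappa\leq z$, $u\leq z$, $s>d(\rho+1)+2$, and
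\begin{align}
&r(u-r)\leq-g(0)&&\text{for }r>z/4,\label{i1}\\
&\textstyle\binom{i_0}2\geq2u,\label{i2}\\
&g\big(\gamma(i_0-1)/4\big)\leq g(0)-4s\gamma&&\text{for }0\leq\gamma\leq d/10,\label{i3}\\
&g(\kappa/2)\leq g(0)-8\rho s.\label{i4}
\end{align}
For~(\ref{i3}), observe that $g(0)\sim5\cdot sd/10$. For both~(\ref{i3}) and~(\ref{i4}), observe that $g(0)d/u$ has order $d^{5/2}$, whereas $s$ has order~$d^2$.

\begin{proposition}\label{local}
Let $d\geq d_0(\rho)$ and let $s$ be admissible. Let $e\in\{0,1,\dots,\infty\}$ be maximal such that $Q_1$ acts on $V_p/p^eV_p$ by scalars. Then
$$S_p(Q_1,s)\leq(1+Kp^{-2})\sum_{0\leq b\leq e/2}\tau(b)\,p^{b\sigma(s)},$$
where $\tau(0)=1$ and $\tau(b)=K(b+1)^z$ for $b\geq1$.
\end{proposition}

\begin{proof}
Let $B$ have elementary divisors $p^{b_1},\dots,p^{b_d}$, with $b_1\leq\dots\leq b_d$. Set
$$b=b_{i_0},\qquad\Delta_\pm=\sum_i\max(0,\pm(b_i-b)),\qquad\Delta=\Delta_++\Delta_-.$$
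By~(\ref{birkhoff}), the number of such $B$ is at most $Kp^{\sum_{i<j}(b_j-b_i)}\leq Kp^{d\Delta}$. Each has index $p^{db+\Delta_+-\Delta_-}$.

Fix $B$ and a cotype $\mu$, and let $\nu_k=\#\{i<j:b_i+b_j<k\}$. The group $Z_p/B\wedge B$ has type $(b_i+b_j)_{i<j}$. By~(\ref{birkhoff}), at most $Kp^{\sum_kr_k(z-\nu_k-r_k)}$ lattices $C$ of cotype $\mu$ contain $B\wedge B$. By~(\ref{birkhoff}) and Lemmas~\ref{wedge} and~\ref{stable}, at most
$$K\,p^{\sum_kr_k(z-r_k)-\kappa\sum_{k>e+k_0}r_k}$$
lattices of cotype $\mu$ are $Q_1$-stable. (For $e=\infty$ the last sum is empty.) Take the geometric mean of these two bounds. The sum of $|Z_p:C|^{d+\rho-s}$ over the relevant $C$ of cotype $\mu$ is then at most $Kp^E$, where
$$E=\sum_{k\geq1}r_k\Big(u-\tfrac12\nu_k-\tfrac12\kappa\,1_{k>e+k_0}-r_k\Big).$$

Put $y_k=\frac12(\nu_k+\kappa\,1_{k>e})$. For $k\leq k_0$, the $k$-th term of $E$ is at most $g(y_k)-g(0)$, by~(\ref{i1}). For the at most $k_0$ indices with $e<k\leq e+k_0$, it is at most $g(0)\leq g(y_k)+g(0)$. Every other term is at most $g(y_k)$. Therefore
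$$E\leq\sum_{k\geq1}g(y_k).$$

If $k>2b$, then $\nu_k\geq\binom{i_0}2$, so $g(y_k)=0$ by~(\ref{i2}). For $k\leq2b$, let $\gamma_k=\#\{i:b_i+b<k\}$. The indices counted here are smaller than $i_0$, so $\gamma_k\leq d/10$. Pairing each of them with the other indices $j\leq i_0$ gives $\nu_k\geq\gamma_k(i_0-1)/2$. Averaging~(\ref{i3}) and~(\ref{i4}), we obtain
$$g(y_k)\leq g(0)-2s\gamma_k-4\rho s\,1_{k>e}.$$
Since $\sum_{k\leq2b}\gamma_k=\Delta_-$, it follows that
$$E\leq2b\,g(0)-2s\Delta_--4\rho s\max(0,2b-e).$$

Now multiply by $|V_p:B|^{-s}$ and by the number of $B$, and recall that $\sigma=\sigma(s)=2g(0)-ds$. The pairs $(B,C)$ with given $(b_i)$ and $\mu$ contribute at most
$$K\,p^{\,b\sigma-(s-d)\Delta-4\rho s\max(0,2b-e)}.$$
For given $b$ and $\Delta$ there are at most $(2\Delta+1)^d$ sequences $(b_i)$, and at most $(2b+2\Delta+1)^z$ cotypes~$\mu$. If $b=\Delta=0$, the only pair is $(V_p,Z_p)$, which contributes~$1$.

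We sum over $\Delta$, using $s-d\geq2$. The total for $b=0$ is at most $1+Kp^{-2}$. The total for a given $b\geq1$ is at most
$$K(b+1)^z\,p^{\,b\sigma-4\rho s\max(0,2b-e)}.$$
This finishes the proof if $e=\infty$. Otherwise let $b_*=\lfloor e/2\rfloor$. For $b>b_*$ we have $2b-e\geq b-b_*$. As $\sigma\leq2\rho s$, the exponent is then at most $b_*\sigma-2\rho s(b-b_*)$. So all $b>b_*$ together contribute at most $Kp^{-2}\,\tau(b_*)p^{b_*\sigma}$.
\end{proof}

\medskip
We can now complete the proof of the theorem. Let $s$ be admissible, let $\eps>0$, and let $\mathcal S$ be as in Lemma~\ref{reduction}. Write $\sum^{\mathcal S}$ for a sum over those $m$ whose prime factors all lie in~$\mathcal S$. Let $\widetilde Q_m\leq Q$ be the subgroup acting by scalars modulo~$m^2$.

We have $\prod_{p\mid m}\tau(v_p(m))\ll_\eps m^\eps$. So Proposition~\ref{local} gives
$$\prod_{p\in\mathcal S}S_p(Q_1,s)\ll_\eps\sideset{}{^{\mathcal S}}\sum_{m:\ Q_1\leq\widetilde Q_m}m^{\sigma(s)+\eps},$$
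uniformly in $Q_1$ and~$\mathcal S$. A scalar matrix of determinant~$1$ has order dividing~$d$, so $|Q:\widetilde Q_m|\geq d^{-\rho}\ord(m^2)$. As $\zeta_{\Z^\rho}(s)$ converges, we get
$$\sum_{Q_1\leq\widetilde Q_m}|Q:Q_1|^{-s}\ll\ord(m^2)^{-s}.$$
By Lemma~\ref{reduction}, therefore,
\begin{equation}\label{final}
\sum_H|G:H|^{-s}\ll_\eps\sideset{}{^{\mathcal S}}\sum_m m^{\sigma(s)+\eps}\ord(m^2)^{-s},
\end{equation}
where $H$ runs through all subgroups of finite index in $G$ for which the prime factors of $|N:H\cap N|$ lie in~$\mathcal S$. The implied constant does not depend on~$\mathcal S$.

Let $s$ be slightly larger than $\alpha^*$, and let $\mathcal S$ consist of all primes not dividing~$M$. Choose $s'\in(\alpha^*,s)$ and put $\eps=\sigma(s')-\sigma(s)$. The right hand side of~(\ref{final}) is then at most the series in~(\ref{alpha}) evaluated at $s'$, which converges. Hence $\alpha(G)\leq\alpha^*$.

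Finally, let $s$ be slightly larger than $\delta(\omega)$. Then $\sigma(s)+3\eps<\omega s$ for some $\eps>0$. By the definition of $\omega$,
$$m^{\sigma(s)+\eps}\ord(m^2)^{-s}\ll m^{-\eps}.$$
Apply~(\ref{final}) with $\mathcal S$ the set of prime divisors of $n$ not dividing~$M$. This gives
$$a_n(G)\,n^{-s}\ll\prod_{p\mid n}(1-p^{-\eps})^{-1}=n^{o(1)},$$
so $\deg(G)\leq\delta(\omega)$. Together with Lemma~\ref{lower}, this proves~(\ref{deg}) and~(\ref{alpha}). The statement on rationality follows because $\deg(G)=2r(h-r)/(d+2r+\omega)$ for some integer $r$ with $1\leq r\leq z$.

\begin{thebibliography}{99}

\bibitem{APR} L.~M. Adleman, C.~Pomerance and R.~S. Rumely, \emph{On distinguishing prime numbers from composite numbers}, Ann. of Math. \textbf{117} (1983), 173--206.

\bibitem{But} L.~M. Butler, \emph{Subgroup lattices and symmetric functions}, Mem. Amer. Math. Soc. \textbf{112} (1994), no.~539.

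\bibitem{duS} M.~P.~F. du~Sautoy, \emph{Mersenne primes, irrationality and counting subgroups}, Bull. London Math. Soc. \textbf{29} (1997), 285--294.

\bibitem{duSG} M.~P.~F. du~Sautoy and F.~J. Grunewald, \emph{Analytic properties of zeta functions and subgroup growth}, Ann. of Math. \textbf{152} (2000), 793--833.

\bibitem{Erd} P.~Erd\H os, \emph{On the normal number of prime factors of $p-1$ and some related problems concerning Euler's $\varphi$-function}, Quart. J. Math. Oxford \textbf{6} (1935), 205--213.

\bibitem{GSS} F.~J. Grunewald, D.~Segal and G.~C. Smith, \emph{Subgroups of finite index in nilpotent groups}, Invent. Math. \textbf{93} (1988), 185--223.

\bibitem{LMS} A.~Lubotzky, A.~Mann and D.~Segal, \emph{Finitely generated groups of polynomial subgroup growth}, Israel J. Math. \textbf{82} (1993), 363--371.

\bibitem{LS} A.~Lubotzky and D.~Segal, \emph{Subgroup growth}, Progress in Mathematics 212, Birkh\"auser, 2003.

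\bibitem{Sha} A.~Shalev, \emph{On the degree of groups of polynomial subgroup growth}, Trans. Amer. Math. Soc. \textbf{351} (1999), 3793--3822.

\bibitem{SVV} V.~Siconolfi, M.~Vantomme and C.~Voll, \emph{Subgroup growth in free class-2-nilpotent groups}, preprint.

\bibitem{Sil} J.~H. Silverman, \emph{Wieferich's criterion and the $abc$-conjecture}, J. Number Theory \textbf{30} (1988), 226--237.

\bibitem{Sul} D.~Sulca, \emph{Zeta functions of virtually nilpotent groups}, Israel J. Math. \textbf{213} (2016), 371--398.

\bibitem{Voll} C.~Voll, \emph{Counting subgroups in a family of nilpotent semi-direct products}, arXiv:math/0409382.

\end{thebibliography}

\end{document}
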